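\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,vlined,boxruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DontPrintSemicolon
\SetKwInput{KwInput}{Input}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\title{Simplifying the testing of distributions for shape-restricted properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution over $\{1,\ldots,n\}$ is $L$-decomposable if its domain splits into $L$ intervals, each of them light or nearly uniform. Fischer, Lachish and Vasudev proved that properties of such distributions can be tested with $\sqrt{nL}/\poly(\epsilon)$ ordinary samples, $L/\poly(\epsilon)$ adaptive conditional samples, or $L\cdot\poly(\log n,1/\epsilon)$ non-adaptive conditional samples.

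We give a short proof of all three bounds, and of the learning theorem behind them. It uses only means and variances, and calls no uniformity tester. In each model we estimate a single number that controls the error of the learned distribution.

The main new step is a non-adaptive estimator built on a chain of random halvings of the domain. It makes the dependence on $\log n$ additive. It also proves the theorem of the same authors on properties characterized by atlases, without the adaptivity that their test needs.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

A distribution tester receives samples from an unknown distribution $\mu$ over $\{1,\ldots,n\}$, and has to tell whether $\mu$ has a given property or is far from it. The subject began with uniformity and closeness testing by collision counting \cite{GR00,BFRSW00}. Batu, Kumar and Rubinfeld \cite{BKR04} tested monotonicity by cutting the domain into intervals on which $\mu$ is almost uniform. Canonne, Diakonikolas, Gouleakis and Rubinfeld \cite{CDGR15} extended this approach to all \emph{decomposable} properties, among them unimodality, log-concavity and being a histogram.

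In the \emph{conditional} model \cite{CFGM13,CRS15}, the tester may name a set and receive a sample of $\mu$ conditioned on that set. Fischer, Lachish and Vasudev \cite{FLV19} improved the bound of \cite{CDGR15}, and proved bounds for decomposable properties with adaptive and with non-adaptive conditional samples. Their proof constructs a ``fine'' partition, discounts its long and its light intervals, and runs a ``weakly tolerant'' uniformity tester on random intervals. Two of the three testers needed are taken from earlier papers. The third, for the non-adaptive model, combines three subtests and is analyzed through a bucketing lemma of \cite{CFGM13}.

Later work has sharpened the bounds for related tasks. There are nearly optimal tests for histograms \cite{CDKL22}, an adaptive estimator for the distance to a known distribution \cite{Nar20}, and nearly optimal non-adaptive tests for uniformity \cite{KT19} and equivalence \cite{Kam26}. Some of these could replace parts of the proof in \cite{FLV19}, but each comes with a substantial analysis of its own. We use none of them.

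\subsection{Results and techniques}

Theorems \ref{thm:learn} and \ref{thm:test} below give the main result of \cite{FLV19} (Theorems 7.4 and 7.5 in the arXiv version). Their proof is complete at the end of Section \ref{sec:chain}. Section \ref{sec:atlas} is a supplement that recovers the results on atlases (Theorem 9.4 and Corollary 10.5 there).

Table \ref{tab:results} compares the bounds. We do not optimize the powers of $\epsilon$. The theorems of \cite{FLV19} leave them unspecified, although tracing the proofs there gives slightly smaller powers in the first two rows.

\begin{table}[ht]
\caption{Sample complexity bounds}\label{tab:results}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
 & \cite{FLV19} & This paper\\
\hline
\textbf{$L$-decomposable} & & \\
Unconditional & $\sqrt{nL}/\poly(\epsilon)$ & $O(\sqrt{nL}/\epsilon^6)$\\
Adaptive conditional & $L/\poly(\epsilon)$ & $O(L/\epsilon^4)$\\
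Non-adaptive conditional & $L\cdot\poly(\log n,1/\epsilon)$ & $O((L+\log^5n)/\epsilon^4)$\\
\hline
\textbf{$k$-characterized by atlases} & $k\cdot\poly(\log n,1/\epsilon)$ & $O(k\log^6(n/\epsilon)/\epsilon^6)$\\
 & (adaptive) & (non-adaptive)\\
\hline
\end{tabular}
\end{center}
\end{table}

We keep the outline of \cite{FLV19}: cut the domain at sampled points, learn the weights of the resulting intervals, and check the learned distribution. There are three changes.

First, fine partitions are replaced by one fact: two new samples rarely fall between the same two old ones. This is the classical symmetry of order statistics. A similar second moment bound, for a different way of splitting by samples, appears in \cite{DK16}.

Second, we do not test intervals. We estimate one average, and bound every error in expectation. The errors then add up, and no amplification or classification of intervals is needed. The statistics used in the first two models are known. They are the collision count \cite{GR00,BFRSW00}, and the comparison of a sampled point with a uniform one \cite{CRS15}. Averaging distances to uniformity over intervals was used for monotonicity in \cite{Can15,Nar20}.

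Third, in the non-adaptive model we estimate the distance from $\mu$ to the learned distribution directly. Random query sets of geometrically decreasing densities appear in \cite{CFGM13,FLV19,KT19,Kam26}. Weights are estimated by products of conditional probabilities in the adaptive algorithms of \cite{CFGM13,CRS15,Ada25}. Counting each element at the subsampling level where it becomes heavy is an idea from streaming algorithms \cite{IW05}. What we add is that, when the random sets are nested, the expected error of the product obeys a one-line recursion. No lower bound on the factors is required, and so the sets can be chosen in advance.

\section{Preliminaries}

Throughout, $n\ge2$, $0<\epsilon\le1$, and $\alpha$ is an accuracy parameter such that $1/\alpha\ge2$ is an integer. We write $[n]=\{1,\ldots,n\}$ and $z_+=\max\{z,0\}$. The distance between distributions is $d(\mu,\nu)=\sum_x|\mu(x)-\nu(x)|$, and $d(\mu,\cC)=\inf_{\chi\in\cC}d(\mu,\chi)$. A \emph{test} for a property $\cC$ accepts if $\mu\in\cC$, and rejects if $d(\mu,\chi)>\epsilon$ for all $\chi\in\cC$, in each case with probability at least $2/3$.

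For a nonempty $S\subseteq[n]$, let $\cU_S$ be the uniform distribution on $S$, and let $\mu|_S$ be $\mu$ conditioned on $S$. As in \cite{FLV19}, we set $\mu|_S=\cU_S$ if $\mu(S)=0$. A \emph{conditional sample} is an independent draw from $\mu|_S$, for a set $S$ chosen by the algorithm. The algorithm is \emph{non-adaptive} if it chooses all its sets before it sees any sample.

\begin{definition}[decomposability \cite{CDGR15}]
A distribution $\mu$ is \emph{$(\gamma,L)$-decomposable} if $[n]$ has a partition into at most $L$ intervals $J$, each of which is \emph{light}, meaning $\mu(J)\le\gamma/L$, or \emph{flat}, meaning $\max_J\mu\le(1+\gamma)\min_J\mu$. For a function $L(\gamma,n)$, a property is \emph{$L$-decomposable} if all its members over $[n]$ are $(\gamma,L(\gamma,n))$-decomposable for every $\gamma\in(0,1]$.
\end{definition}

We say that $\hat T$ estimates $T$ with \emph{mean error} $\beta$ if $\E|\hat T-T|\le\beta$.

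\begin{observation}\label{obs:basic}\leavevmode
\begin{enumerate}
\item Let $\hat q$ be the empirical distribution of $m$ samples from a distribution $q$ on at most $r$ points. Then $\E(\hat q(A)-q(A))^2=q(A)(1-q(A))/m$ for every set $A$, and $\E\,d(q,\hat q)\le\sqrt{r/m}$.
\item If $\Var\,Z^*\le1$ and $\E|Z-Z^*|\le\beta$, then the average of $1/\alpha^2$ independent copies of $Z$ estimates $\E Z^*$ with mean error $\alpha+\beta$.
\end{enumerate}
\end{observation}
\begin{proof}
The identity is the variance of a binomial variable, and it gives $\E\,d(q,\hat q)\le\sum_x\sqrt{q(x)/m}\le\sqrt{r/m}$. For the second item, the average of the corresponding copies of $Z^*$ has standard deviation at most $\alpha$.
\end{proof}

\section{Pulled partitions and decomposable distributions}

\begin{definition}[pulled partition \cite{FLV19}]
The partition $\cI$ \emph{pulled} by $s$ samples from $\mu$ consists of a singleton for every sampled point, together with the maximal intervals of unsampled points. We call the latter \emph{gaps}, and we call all members of $\cI$ \emph{cells}.
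\end{definition}

Given $L$, we always take $s=2L/\alpha^2$, so there are at most $r=2s+1$ cells. An interval partition $\cJ$ \emph{cuts} a cell if no single interval of $\cJ$ contains that cell. Let $\kappa$ be the maximum, over all $\cJ$ with at most $L$ intervals, of the total $\mu$-weight of the cells that $\cJ$ cuts.

\begin{lemma}\label{lem:pull}
For every $\mu$ we have $\E\kappa\le\alpha$.
\end{lemma}
\begin{proof}
Let $Q$ be the sum of $\mu(I)^2$ over the gaps $I$. A partition into at most $L$ intervals cuts fewer than $L$ cells, all of them gaps. So $\kappa\le\sqrt{LQ}$ by Cauchy--Schwarz.

Now $\E Q$ is the probability that two further samples land in the same gap. If they do, then they are neighbors when all $s+2$ samples are sorted, with ties broken at random. The sorted order is a uniformly random permutation, so $\E Q\le(s+1)/\binom{s+2}{2}\le2/s$. Hence $\E\kappa\le\sqrt{2L/s}=\alpha$.
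\end{proof}

The \emph{flattening} $\mu_\cI$ gives weight $\mu(I)/|I|$ to every point of a cell $I$. We measure its quality in two ways:
\[
D=d(\mu,\mu_\cI)\qquad\text{and}\qquad R=\sum_{I\in\cI}\mu(I)\rho(I),\quad\text{where}\quad\rho(I)=\min\Big\{2,\sqrt{|I|}\,\big\|\mu|_I-\cU_I\big\|_2\Big\}.
\]

\begin{lemma}\label{lem:rough}
We always have $D\le R$. If $\mu$ is $(\gamma,L)$-decomposable, then $R\le3\gamma+2\kappa$.
\end{lemma}
\begin{proof}
We have $D=\sum_I\mu(I)\,d(\mu|_I,\cU_I)$, and $d(\mu|_I,\cU_I)\le\rho(I)$ by Cauchy--Schwarz. Now fix a decomposition of $\mu$. If a cell $I$ lies in a flat interval, then all values of $\mu|_I$ are within $\gamma/|I|$ of $1/|I|$, so $\rho(I)\le\gamma$. Every other cell lies in a light interval or is cut. These cells have total weight at most $\gamma+\kappa$, and $\rho\le2$ on them.
\end{proof}

\section{Assessing a partition by a single number}

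We give one estimator for each model. In this section $\mu$ is arbitrary, and $\cI$ is a fixed partition with at most $r$ cells.

\begin{lemma}[unconditional]\label{lem:uncond}
With $O(\sqrt{nr}/\alpha^5)$ unconditional samples, we can estimate $R$ with mean error $9\alpha$.
\end{lemma}
\begin{proof}
Imagine first an infinite sequence of samples. Fix a cell $I$ with $\mu(I)>0$, and put $q=\mu|_I$ and $c=\|q\|_2^2\ge1/|I|$. Let $\hat c$ be the fraction of equal pairs among the first $s_I=\lceil\sqrt{|I|}/\alpha^4\rceil$ samples that land in $I$. The indicator that a given pair is equal has mean $c$. It is correlated with fewer than $2s_I$ other indicators, and its product with each of those has mean $\sum_xq(x)^3\le c^{3/2}$. Since $s_I\sqrt c\ge\alpha^{-4}$,
\[
\E(\hat c/c-1)^2\le\frac{c+2s_Ic^{3/2}}{c^2\binom{s_I}{2}}\le\frac{4}{s_I^2c}+\frac{8}{s_I\sqrt c}\le9\alpha^4.
\]
We have $\rho(I)=\sqrt{g(|I|c)}$ for $g(y)=\min\{4,(y-1)_+\}$, so we set $\hat\rho(I)=\sqrt{g(|I|\hat c)}$. For $y>0$ and $y'\ge0$ we have $|g(y')-g(y)|\le5|y'/y-1|$. For $y\le5$ this is because $g$ is $1$-Lipschitz, and for $y>5$ the left side is at most $(5-y')_+\le5(1-y'/y)_+$. Using $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$, we get
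\[
\E|\hat\rho(I)-\rho(I)|\le\sqrt{5\,\E|\hat c/c-1|}\le\sqrt{15}\,\alpha\le4\alpha.
\]

The algorithm reads only the first $M=\lceil\sqrt{nr}/\alpha^5\rceil$ samples, and sets $\hat\rho(I)=0$ if fewer than $s_I$ of them land in $I$. The waiting time for $s_I$ samples in $I$ has mean $s_I/\mu(I)$, so this happens with probability at most $s_I/(\mu(I)M)$. As $\sum_Is_I\le2\sqrt{nr}/\alpha^4$ by Cauchy--Schwarz,
\[
\E\sum_I\mu(I)\,|\hat\rho(I)-\rho(I)|\le4\alpha+\frac2M\sum_Is_I\le8\alpha.
\]
Finally, we average $\hat\rho\in[0,2]$ over the cells containing $1/\alpha^2$ fresh samples. This estimates $\sum_I\mu(I)\hat\rho(I)$ with mean error $\alpha$.
\end{proof}

\begin{lemma}[adaptive]\label{lem:adaptive}
The number $P=\sum_{I\in\cI}\frac1{|I|}\sum_{x,y\in I}|\mu(x)-\mu(y)|$ satisfies $D\le P\le2D$. With $O(1/\alpha^4)$ adaptive conditional samples, we can estimate it with mean error $4\alpha$.
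\end{lemma}
\begin{proof}
Both bounds on $P$ follow from the triangle inequality, because on each cell $\mu_\cI$ equals the average value of $\mu$. Draw $x$ from $\mu$, draw $y$ uniformly from the cell of $x$, and let $q=\mu|_{\{x,y\}}$. Then $Z^*=2|q(x)-q(y)|$ lies in $[0,2]$, so its variance is at most $1$. Reading $0/0$ as $0$, and pairing the term $(x,y)$ with the term $(y,x)$, we have
\[
\E Z^*=\sum_I\frac1{|I|}\sum_{x,y\in I}\frac{2\mu(x)}{\mu(x)+\mu(y)}\,|\mu(x)-\mu(y)|=P.
\]
Take $1/\alpha^2$ samples from $q$ and let $Z=2|\hat q(x)-\hat q(y)|$. Then $\E|Z-Z^*|\le2\,\E\,d(q,\hat q)\le3\alpha$, and Observation \ref{obs:basic} applies.
\end{proof}

The third estimator does not need the partition. It is constructed in Section \ref{sec:chain}.

\begin{lemma}[non-adaptive]\label{lem:nonadaptive}
With $O(\log^5n/\alpha^4)$ conditional samples, we can estimate $d(\mu,\nu)$ for any given distribution $\nu$ with mean error $4\alpha$. The query sets are chosen in advance, knowing only $n$ and $\alpha$.
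\end{lemma}

\section{Learning and testing under decomposability}

Algorithm \ref{alg:learn} is the same in all three models, except for the estimator that it calls. We may assume that $L\le n$, since every distribution is $(\gamma,n)$-decomposable.

\begin{algorithm}[htpb]
\caption{Learning with a check}\label{alg:learn}
\KwInput{Access to $\mu$, parameters $L$ and $\epsilon$}
Set $1/\alpha=\lceil660/\epsilon\rceil$, $s=2L/\alpha^2$ and $r=2s+1$, and pull $\cI$ by $s$ samples\;
Take $r/\alpha^2$ new samples, and let $\nu$ be the flattening of their empirical distribution\;
Using new samples, compute an estimate $\hat T$ of $T$, where $T=R$ (Lemma \ref{lem:uncond}), $T=P$ (Lemma \ref{lem:adaptive}) or $T=d(\mu,\nu)$ (Lemma \ref{lem:nonadaptive}), according to the model\;
Output $\nu$ if $\hat T\le4\epsilon/5$, and otherwise \texttt{reject}\;
\end{algorithm}

\begin{theorem}\label{thm:learn}
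If $\mu$ is $(\gamma,L)$-decomposable for some $\gamma\le\epsilon/10$, then with probability at least $2/3$ Algorithm \ref{alg:learn} outputs a distribution $\nu$ with $d(\mu,\nu)\le\epsilon$. For every $\mu$, the probability that it outputs a distribution $\nu$ with $d(\mu,\nu)>\epsilon$ is at most $1/3$.

The algorithm takes $O(\sqrt{nL}/\epsilon^6)$ unconditional samples, or $O(L/\epsilon^4)$ adaptive conditional samples, or $O((L+\log^5n)/\epsilon^4)$ non-adaptive conditional samples.
\end{theorem}
\begin{proof}
Let $\lambda=d(\nu,\mu_\cI)$. This is the distance between the empirical and the true weights of the cells, so $\E\lambda\le\alpha$ by Observation \ref{obs:basic}. Since $|d(\mu,\nu)-D|\le\lambda$, $D\le R$ and $D\le P\le2D$, all three choices of $T$ satisfy
\[
d(\mu,\nu)-\lambda\le T\le2R+\lambda.
\]
The total error $\xi=\kappa+\lambda+|\hat T-T|$ has mean at most $11\alpha\le\epsilon/60$. By Markov's inequality, $\xi\le\epsilon/20$ with probability at least $2/3$. Assume that this holds.

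\emph{Completeness.} If $\mu$ is decomposable as stated, then Lemma \ref{lem:rough} gives $\hat T\le6\gamma+4\xi\le4\epsilon/5$, so $\nu$ is output.

\emph{Soundness.} For any $\mu$, if $\nu$ is output then $d(\mu,\nu)\le\hat T+\xi\le\epsilon$.

\emph{Complexity.} The first two steps take a fixed number $O(L/\epsilon^4)$ of unconditional samples, and $L\le\sqrt{nL}$. The cost of the third step is given by the three lemmas, with $r=O(L/\epsilon^2)$. The queries of Lemma \ref{lem:nonadaptive} do not depend on $\nu$, so with that lemma the whole algorithm is non-adaptive.
\end{proof}

\begin{theorem}\label{thm:test}
Every $L$-decomposable property $\cC$ has a test in each of the three models, with the sample bounds of Theorem \ref{thm:learn} for $L=L(\gamma,n)$. Here $\gamma$ is any number in $(0,\epsilon/20]$, such as the value $\epsilon/4000$ used in \cite{FLV19}.
\end{theorem}
\begin{proof}
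Run Algorithm \ref{alg:learn} with accuracy $\epsilon/2$, and accept if it outputs a distribution within distance $\epsilon/2$ of a member of $\cC$. Every $\mu\in\cC$ is accepted with probability at least $2/3$. If $\mu$ is more than $\epsilon$ away from every member of $\cC$, then acceptance requires an output more than $\epsilon/2$ away from $\mu$. This has probability at most $1/3$.
\end{proof}

\section{A distance estimator for the non-adaptive model}\label{sec:chain}

Algorithm \ref{alg:chain} halves the domain repeatedly, and estimates the fraction of the weight that survives each halving. Write $w_j=\mu(S_j)$ and $q_j=\mu|_{S_j}$. If $S_j$ is empty then it is not queried, and we set $q_j=\hat q_j=0$.

\begin{algorithm}[htpb]
\caption{Sampling along a random chain}\label{alg:chain}
\KwInput{Conditional access to $\mu$, positive integers $h$ and $m$}
Let $S_0=[n]$, and for $0\le j<h$ let $S_{j+1}$ keep every element of $S_j$ independently with probability $1/2$\;
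For $0\le j\le h$, let $\hat q_j$ be the empirical distribution of $m$ samples from $\mu|_{S_j}$\;
Set $\hat w_0=1$ and $\hat w_{j+1}=\hat w_j\,\hat q_j(S_{j+1})$, and for $x\in S_j$ set $\hat\mu_j(x)=\hat w_j\,\hat q_j(x)$\;
\end{algorithm}

For $x\in S_j$ we have $\mu(x)=w_jq_j(x)$, so the error of $\hat\mu_j(x)$ has two parts:
\begin{equation}\label{eq:split}
\hat\mu_j(x)-\mu(x)=(\hat w_j-w_j)\,\hat q_j(x)+\delta_j(x),\qquad\text{where }\ \delta_j(x)=w_j\big(\hat q_j(x)-q_j(x)\big).
\end{equation}

\begin{lemma}\label{lem:chain}
The sum $W=\sum_{j=0}^h2^j|\hat w_j-w_j|$ satisfies $\E W\le h^2/\sqrt m$. Also, for all $j$ and $x$,
\[
\E\big[\delta_j(x)^2\mid x\in S_j\big]\le\mu(x)\big(\mu(x)+2^{-j}\big)/m.
\]
\end{lemma}
\begin{proof}
Since $w_{j+1}=w_jq_j(S_{j+1})$,
\[
\hat w_{j+1}-w_{j+1}=(\hat w_j-w_j)\,\hat q_j(S_{j+1})+w_j\big(\hat q_j(S_{j+1})-q_j(S_{j+1})\big).
\]
Given $S_0,\ldots,S_j$ and the samples from them, $S_{j+1}$ is a uniformly random subset of $S_j$, so $\hat q_j(S_{j+1})$ has mean at most $1/2$. Given all the sets, $|\hat q_j(S_{j+1})-q_j(S_{j+1})|$ has mean at most $1/(2\sqrt m)$ by Observation \ref{obs:basic}. As $\E w_j=2^{-j}$, we obtain
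\[
2^{j+1}\,\E|\hat w_{j+1}-w_{j+1}|\le2^j\,\E|\hat w_j-w_j|+1/\sqrt m.
\]
So term $j$ of $W$ has mean at most $j/\sqrt m$, which gives the first claim.

For the second claim, given any $S_j$ that contains $x$, the mean of $\delta_j(x)^2$ is at most $w_j^2q_j(x)/m=w_j\mu(x)/m$. It remains to note that $\E[w_j\mid x\in S_j]\le\mu(x)+2^{-j}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonadaptive}]
Run Algorithm \ref{alg:chain} with $h=\lceil\log_2n\rceil$ and $m=(h^2+4)^2/\alpha^2$. Let $j(x)$ be the largest $j\le h$ with $2^j\nu(x)\le1$. Then $2^{-j(x)}\le2\nu(x)+1/n$, so $\sum_x2^{-j(x)}\le3$. Compute
\[
Z=\sum_{x:\ x\in S_{j(x)}}2^{j(x)}\min\big\{\nu(x),\hat\mu_{j(x)}(x)\big\},
\]
and let $Z^*$ be the same sum with $\mu(x)$ in place of $\hat\mu_{j(x)}(x)$. The points of $[n]$ make independent contributions to $Z^*$, each in $[0,1]$. Hence
\[
\Var\,Z^*\le\E Z^*=\sum_x\min\{\nu(x),\mu(x)\}=1-d(\mu,\nu)/2\le1.
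\]
By \eqref{eq:split}, the bound $\sum_x\hat q_j(x)\le1$, and Lemma \ref{lem:chain},
\[
\E|Z-Z^*|\le\E W+\sum_x\E\big[\,|\delta_{j(x)}(x)|\bigm| x\in S_{j(x)}\big]\le\frac{h^2}{\sqrt m}+\sum_x\frac{\mu(x)+2^{-j(x)}}{\sqrt m}\le\alpha.
\]
By Observation \ref{obs:basic}, averaging $1/\alpha^2$ independent runs estimates $1-d(\mu,\nu)/2$ with mean error $2\alpha$. This takes at most $(h+1)m/\alpha^2=O(\log^5n/\alpha^4)$ samples.
\end{proof}

\section{A non-adaptive test for properties characterized by atlases}\label{sec:atlas}

The same chain handles the wider class of properties introduced in \cite{FLV19}.

\begin{definition}[atlases \cite{FLV19}]
An \emph{atlas} is an interval partition of $[n]$, with a multiset of values for each interval. A distribution \emph{conforms} to it if it takes exactly these values on each interval, in any order. A property $\cC$ is \emph{$k$-characterized by atlases} if for all $\epsilon$ and $n$ there is a family of atlases, each with at most $k(\epsilon,n)$ intervals, such that every member of $\cC$ over $[n]$ conforms to one of them, and every distribution conforming to one of them is within distance $\epsilon$ of $\cC$.
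\end{definition}

Fix a partition $\cI$ with at most $r$ cells. The \emph{profile} of a distribution $\chi$ is the function $F_\chi(I,t)=|\{x\in I:\chi(x)>t\}|$, where $I\in\cI$ and $0<t\le1$. We use the norm $\|F\|=\sum_I\int_0^1|F(I,t)|\,dt$, for which $\|F_\chi\|=1$.

\begin{observation}\label{obs:sort}
We have $\|F_\mu-F_\chi\|\le d(\mu,\chi)$. Equality holds if every cell has an ordering that sorts both $\mu$ and $\chi$.
\end{observation}
\begin{proof}
The sizes of $\{x\in I:\mu(x)>t\}$ and $\{x\in I:\chi(x)>t\}$ differ by at most the size of their symmetric difference, with equality if the sets are nested. Integrate over $t$ and sum over $I$.
\end{proof}

\begin{lemma}\label{lem:profile}
With $O(r\log^6(n/\alpha)/\alpha^4)$ conditional samples, we can compute $\hat F$ with $\E\|\hat F-F_\mu\|\le3\alpha$. The query sets are chosen in advance, knowing only $n$, $r$ and $\alpha$.
\end{lemma}
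\begin{proof}
Run Algorithm \ref{alg:chain} with $h=\lceil\log_2(n/\alpha)\rceil$ and $m=(h^2+3h+3)^2/\alpha^2$. For $0\le j\le h$ and $t$ in the band $B_j=(2^{-j-1},2^{-j}]$, put
\[
G(I,t)=2^j\,\big|\{x\in I\cap S_j:\hat\mu_j(x)>t\}\big|.
\]
For $t\le\tau=2^{-h-1}$ put $G(I,t)=0$. Define $G^*$ in the same way, with $\mu(x)$ in place of $\hat\mu_j(x)$.

We first compare $G$ with $G^*$. Let $\ell_j(x)$ be the length of the part of $B_j$ that lies between $\mu(x)$ and $\mu(x)+\delta_j(x)$. By \eqref{eq:split},
\[
\|G-G^*\|\le W+\sum_j2^j\sum_{x\in S_j}\ell_j(x).
\]
If $\mu(x)\ge2^{-j}/4$, we use $\ell_j(x)\le|\delta_j(x)|$. Otherwise we use $\ell_j(x)\le(\delta_j(x)-2^{-j}/4)_+\le2^j\delta_j(x)^2$. In both cases Lemma \ref{lem:chain} gives $\E[\ell_j(x)\mid x\in S_j]\le3\mu(x)/\sqrt m$. Hence $\E\|G-G^*\|\le(h^2+3(h+1))/\sqrt m=\alpha$.

Let $\hat F$ and $F^*$ be the averages of $G$ and $G^*$ over $N=r(h+1)/\alpha^2$ independent runs, so that $\E\|\hat F-F^*\|\le\alpha$. For $t\in B_j$, the variable $G^*(I,t)$ has mean $F_\mu(I,t)$ and variance at most $2^jF_\mu(I,t)\le F_\mu(I,t)/t$. By Cauchy--Schwarz and $\|F_\mu\|=1$,
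\[
\E\|F^*-F_\mu\|\le n\tau+\sum_I\int_\tau^1\sqrt{\frac{F_\mu(I,t)}{Nt}}\,dt\le\alpha+\sqrt{\frac{r\ln(1/\tau)}{N}}\le2\alpha.
\]
The number of samples is at most $N(h+1)m$.
\end{proof}

\begin{theorem}\label{thm:atlas}
Let $\cC$ be a nonempty property of distributions over $[n]$ that is $k$-characterized by atlases. With $O(k(\epsilon/5,n)\log^6(n/\epsilon)/\epsilon^6)$ non-adaptive conditional samples, we can output a number that is within $\epsilon/3$ of $d(\mu,\cC)$ with probability at least $2/3$. In particular we can test $\cC$, and for any $\eta\ge0$ we can distinguish $d(\mu,\cC)\le\eta$ from $d(\mu,\cC)\ge\eta+\epsilon$.
\end{theorem}
\begin{proof}
Set $1/\alpha=\lceil120/\epsilon\rceil$, and pull $\cI$ with $L=k(\epsilon/5,n)$. Compute $\hat F$ by Lemma \ref{lem:profile}, and output $\inf_{\chi\in\cC}\|\hat F-F_\chi\|$. We claim that
\[
d(\mu,\cC)-2\kappa-\epsilon/5\le\inf_{\chi\in\cC}\|F_\mu-F_\chi\|\le d(\mu,\cC).
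\]
The upper bound follows from Observation \ref{obs:sort}. For the lower bound take any $\chi\in\cC$, and permute its values inside every cell so that they are ordered like those of $\mu$. The resulting distribution $\chi'$ satisfies $d(\mu,\chi')=\|F_\mu-F_\chi\|$.

Take an atlas to which $\chi$ conforms, from the family for accuracy $\epsilon/5$. Let $A$ be the union of the cells cut by its partition, so $\mu(A)\le\kappa$. Let $\chi''$ agree with $\chi$ on $A$ and with $\chi'$ elsewhere. Then $\chi''$ conforms to the same atlas, so $d(\chi'',\cC)\le\epsilon/5$. Since $\chi''(A)=\chi'(A)$,
\[
\sum_{x\in A}|\mu(x)-\chi''(x)|\le\mu(A)+\chi'(A)\le2\kappa+\sum_{x\in A}|\mu(x)-\chi'(x)|.
\]
Thus $d(\mu,\chi'')\le\|F_\mu-F_\chi\|+2\kappa$, which proves the claim.

The output is therefore within $\epsilon/5+2\kappa+\|\hat F-F_\mu\|$ of $d(\mu,\cC)$. The sum of the last two terms has mean at most $5\alpha\le\epsilon/24$. With probability at least $2/3$ it is at most $\epsilon/8$, and $\epsilon/5+\epsilon/8<\epsilon/3$.
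\end{proof}

\end{document}
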